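\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Uniform expansions for conditioned walks]
{Uniform asymptotic expansions for random walks conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

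\begin{abstract}
We study local probabilities of a centred random walk killed on leaving the positive half-line. Assuming $m\ge2$ finite moments, we derive one expansion which holds for all starting and end points and has the accuracy of the classical local Edgeworth expansion. It adds one term to the expansions for normal deviations due to Denisov, Tarasov and Wachtel and to Tarasov, removes the logarithms from the remainder near the boundary, and covers walks with densities. The order of the remainder cannot be improved.
\end{abstract}

\keywords{Random walk, exit time, asymptotic expansion, Wiener--Hopf factorisation}
\subjclass{Primary 60G50; Secondary 60G40, 60F05}
\maketitle

\section{Introduction}
Let $S_n=X_1+\ldots+X_n$, $S_0=0$, be a random walk whose independent increments have a common law $F$ with mean zero and variance $\sigma^2\in(0,\infty)$. For $x\ge0$ put
$$
\tau_x:=\inf\{n\ge1:x+S_n\le0\}.
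$$
We define the local probabilities $p_n(x,y)$, $x\ge0$, $y>0$, in two cases.
\begin{itemize}
\item[(L)] $X_1$ is integer-valued and its support generates $\Z$. Let $d$ be the maximal span, so that $X_1\in d_0+d\Z$. We consider integers $x,y$ with $y-x\in nd_0+d\Z$ and set $p_n(x,y):=d^{-1}\pr(x+S_n=y,\tau_x>n)$.
\item[(C)] Some $S_k$ has a bounded density. Then $d:=1$, and $p_n(x,\cdot)$ is a suitable version of the density of $\pr(x+S_n\in\cdot,\tau_x>n)$.
\end{itemize}

Denisov, Tarasov and Wachtel \cite[Theorem 1]{DTW} treated (L) with $d=1$. They showed that if $\E|X_1|^m<\infty$ for an integer $m\ge3$ then, with $t=y/\sigma\sqrt n$ and certain polynomials $P_\nu$,
\begin{equation}\label{eq:DTW}
p_n(0,y)=e^{-t^2/2}\sum_{\nu=2}^{m-1}\frac{P_\nu(t)}{n^{\nu/2}}
+o\left(\frac1{n^{(m-1)/2}}\right)+O\left(\frac1{\min(\sqrt n,y)^m}\right).
\end{equation}
For small $y$ they had found a different expansion in \cite{DTW23}. Tarasov \cite{T} extended both results to positive starting points and obtained three expansions, according to the sizes of $x$ and $y$ relative to $\sqrt n$.

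For $y$ of order $\sqrt n$ the relative error in \eqref{eq:DTW} is $o(n^{-(m-3)/2})$. For the unconditioned walk the same assumption gives $o(n^{-(m-2)/2})$, see Petrov \cite[Chapter VII]{Petrov}. It is conjectured in \cite{T} that one more term can be added to \eqref{eq:DTW} and to its analogues for $x>0$. A version for bounded densities is conjectured in \cite[Remark 2]{DTW}. We prove both conjectures and show that all these expansions follow from a single formula.

Our remainders are expressed through
$$
\eps(L):=\E\Big[|X_1|^m\min\Big(1,\frac{|X_1|}{L}\Big)\Big],\qquad
x_n:=1+(x\wedge\sqrt n),\qquad y_n:=1+(y\wedge\sqrt n).
$$
The function $\eps(L)$ decreases to zero and $L\eps(L)$ increases. If $\E|X_1|^{m+\gamma}<\infty$ with $\gamma\in[0,1)$ then $\eps(L)=o(L^{-\gamma})$.

\begin{theorem}\label{thm:zero}
Assume {\rm(L)} or {\rm(C)}, and let $\E|X_1|^m<\infty$ for an integer $m\ge2$. There are polynomials $P_2,\ldots,P_m$ with $\deg P_\nu\le3\nu-5$ such that, as $n\to\infty$, uniformly in $y>0$,
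$$
p_n(0,y)=e^{-t^2/2}\sum_{\nu=2}^{m}\frac{P_\nu(t)}{n^{\nu/2}}
+O\left(\frac{\eps(y_n)}{n^{3/2}y_n^{m-3}(1+t)^m}\right),\qquad t=\frac y{\sigma\sqrt n}.
$$
In particular, for $y\ge c\sqrt n$ with fixed $c>0$ the remainder is $O(\eps(\sqrt n)y^{-m})=o(n^{-m/2})$.
\end{theorem}

To state the general result we need an Edgeworth version of the heat kernel of the half-line. Let $K(\alpha):=\sum_{k=2}^m\gamma_k\alpha^k/k!$, where $\gamma_k$ are the cumulants of $X_1$. The ratio $(K(\beta+w)-K(\beta-w))/2w$ is a polynomial in $\beta$ and $w^2$ of the form $\sigma^2\beta+O(|\beta|^2+|w|^2)$. Hence there are unique even functions $\beta(w)=O(w^2)$ and $\Lambda(w)=\sigma^2w^2/2+O(w^4)$, analytic near zero, with
\begin{equation}\label{eq:roots}
K(\beta(w)+w)=K(\beta(w)-w)=\Lambda(w).
\end{equation}
Define polynomials $c_{\nu,i}$ by
\begin{equation}\label{eq:gen}
\exp\left\{n\left(\frac{\Lambda(sw)}{s^2}-\frac{\sigma^2w^2}2\right)+u\frac{\beta(sw)}s\right\}
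=\sum_{\nu\ge0}s^\nu\sum_{i=0}^\nu c_{\nu,i}(n,u)w^{2i}.
\end{equation}
Let $\varphi_n$ be the centred normal density with variance $\sigma^2n$, and set
$$
H_{n,\nu}(x,y):=\sum_{i=0}^\nu c_{\nu,i}(n,x-y)\big[\varphi_n^{(2i)}(x-y)-\varphi_n^{(2i)}(x+y)\big],
\qquad H_n:=\sum_{\nu=0}^{m-2}H_{n,\nu}.
$$
Thus $H_{n,0}$ is the transition density of killed Brownian motion.

\begin{theorem}\label{thm:main}
Under the assumptions of Theorem~\ref{thm:zero} there are functions $A_j,B_j$, $0\le j<m$, and a constant $C$ such that, for all large $n$ and all $x\ge0$, $y>0$,
\begin{multline}\label{eq:main}
\bigg|p_n(x,y)-\sum_{j,k=0}^{m-1}A_j(x\wedge\sqrt n)B_k(y\wedge\sqrt n)\,\partial_x^j\partial_y^kH_n(x,y)\bigg|\\
\le C\,\frac{x_ny_n}{n^{3/2}}\cdot\frac{\eps(\sqrt n)}{n^{(m-2)/2}}\left(1+\frac{|x-y|}{\sqrt n}\right)^{-m}.
\end{multline}
Moreover, there are numbers $a_j,b_j$, with $a_{m-1}=b_{m-1}=0$, such that
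\begin{equation}\label{eq:limits}
|A_j(x)-a_j|+|B_j(x)-b_j|\le C\eps(1+x)(1+x)^{j+2-m}.
\end{equation}
\end{theorem}

\begin{remark}
For $|x-y|=O(\sqrt n)$ the natural size of $p_n(x,y)$ is $x_ny_nn^{-3/2}$. So \eqref{eq:main} has the classical relative accuracy all the way to the boundary. Summing or integrating over $y$ gives an expansion in total variation with remainder $O(\eps(\sqrt n)x_nn^{-(m-1)/2})$. Our constants depend on $F$ and $m$. We do not treat lattices with an irrational shift.\hfill$\diamond$
\end{remark}

The leading term in separate zones was found by Caravenna \cite{Car} and Doney \cite{Don}, among others. Grama and Xiao \cite{GX} obtained a leading term which is uniform in $x$ and $y$, for a wider class of walks. For lattice walks with $2+\gamma$ moments, $0<\gamma<1$, their relative error is $O(n^{-\gamma/(24+8\gamma)}\log n)$, whereas \eqref{eq:main} with $m=2$ has $o(n^{-\gamma/2})$. A Berry--Esseen bound for distribution functions is proved in \cite{DTW26}, and expansions for the maximum go back to Borovkov \cite{Bor} and Nagaev \cite{Nag}.

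In the three zones of \cite{T}, Theorem~\ref{thm:main} takes the following form.

\begin{corollary}\label{cor:zones}
Let the assumptions of Theorem~\ref{thm:zero} hold, and put $t=y/\sigma\sqrt n$, $t'=x/\sigma\sqrt n$.
\begin{itemize}
\item[(1)] There are functions $U_j$ such that, uniformly in $x,y\le\sqrt n$,
$$
p_n(x,y)=\sum_{j=1}^{\lfloor m/2\rfloor}\frac{U_j(x,y)}{n^{j+1/2}}
+O\left(\frac{x_ny_n}{n^{3/2}}\left[\frac{\eps(\sqrt n)}{n^{(m-2)/2}}+\Big(\frac{(1+x+y)^2}{n}\Big)^{\lfloor m/2\rfloor}\right]\right).
$$
\item[(2)] There are polynomials $P_\nu(\cdot,x)$ of degree at most $3\nu-5$ such that, uniformly in $x\le\sqrt n$ and $y>0$,
$$
p_n(x,y)=e^{-t^2/2}\sum_{\nu=2}^m\frac{P_\nu(t,x)}{n^{\nu/2}}
+O\left(\frac1{(1+t)^m}\left[\frac{x_n\eps(y_n)}{n^{3/2}y_n^{m-3}}+\frac{x_n^m}{n^{(m+1)/2}}\right]\right).
$$
\item[(3)] There are polynomials $q_\nu,Q_\nu$ such that, uniformly in $x\ge0$ and $y>0$,
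\begin{multline*}
p_n(x,y)=\sum_{\nu=1}^{m-1}\frac{q_\nu(t-t')e^{-(t-t')^2/2}-Q_\nu(t',t)e^{-(t+t')^2/2}}{n^{\nu/2}}\\
+O\left(\frac{x_ny_n\,\eps(x_n\wedge y_n)}{n^{3/2}(x_n\wedge y_n)^{m-2}(1+|t-t'|)^m}\right).
\end{multline*}
\end{itemize}
\end{corollary}

Parts (2) and (3) have one more term than Theorems 2 and 3 of \cite{T}. For fixed $x,y$ the remainder in (1) is $o(n^{-(m+1)/2})$, against $O(n^{-(m+1)/2}\log^{\lfloor(m-1)/2\rfloor}n)$ in Theorem~1 of \cite{T}. The next statement shows that the order of our remainder is sharp.

\begin{proposition}\label{prop:opt}
Let $m\ge2$, $\gamma\in[0,1)$, and let $v_n>0$ tend to zero. There are a walk satisfying {\rm(L)} with $d=1$ and $\E|X_1|^{m+\gamma}<\infty$, and sequences $n(k)\to\infty$ and $y(k)\sim\sqrt{n(k)}\log n(k)$, such that
$$
y(k)^{m+\gamma}\,p_{n(k)}(0,y(k))/v_{n(k)}\to\infty .
$$
\end{proposition}

At these points any polynomial multiple of $e^{-t^2/2}$ decays faster than every power of $n$. Therefore $\eps(\sqrt n)$ cannot be replaced by a null sequence chosen independently of $F$. Likewise, under $m+\gamma$ moments the exponent in the remainder $o(n^{-(m+\gamma)/2})$, uniform in $y\ge\sqrt n$, cannot be increased.

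The first coefficients can be read off from Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:P23}
Let $Z$ be the first strict ascending ladder height. Then $P_2(t)=t/(\sqrt{2\pi}\,\E Z)$ and, if $m\ge3$,
$$
P_3(t)=\frac1{\sqrt{2\pi}\,\E Z}\left(\frac{\E X_1^3}{6\sigma^3}(t^4-3t^2)+\frac\varrho\sigma(1-t^2)\right),
$$
where $\varrho=\E[Z(Z-1)]/2\E Z$ in case {\rm(L)} and $\varrho=\E Z^2/2\E Z$ in case {\rm(C)}.
\end{corollary}

For symmetric walks the sign of $P_3$ is opposite to the one printed in \cite[Corollary 4]{DTW}, where the factor $(-1)^\nu$ of the general formula seems to have been lost.

The proofs in \cite{DTW,T} insert expansions for the free walk into a decomposition at the exit time. We work with the Wiener--Hopf factors instead. Under exponential moments one can divide out the two small roots of $z\E e^{\alpha X_1}=1$ and integrate along a contour; this is Borovkov's method \cite{Bor}. With finitely many moments these roots need not exist, and we use the roots \eqref{eq:roots} of the truncated equation. The key observation is that, on each dyadic scale of $|1-z|$, the resulting quotient is close to a function which is analytic at $z=1$. Banach algebras of measures are a familiar tool in renewal theory, see for example \cite{Sg}, and our contour is that of singularity analysis \cite{FO}.

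Section~\ref{sec:prelim} collects facts on convolution algebras and continues the factors beyond the unit disc. In Section~\ref{sec:factors} we expand the factors near $z=1$, and in Section~\ref{sec:inv} we invert the generating function. Section~\ref{sec:simpl} brings the result into the form \eqref{eq:main}. Theorem~\ref{thm:zero} and the corollaries are derived in Section~\ref{sec:cor}, and Proposition~\ref{prop:opt} in Section~\ref{sec:opt}.

\section{Convolution algebras and the Wiener--Hopf factors}\label{sec:prelim}
The letters $C,c$ denote positive constants depending only on $F$ and $m$, and $X:=X_1$. In case (L) all measures live on $\Z$, densities refer to the counting measure, and $\kappa:=0$. In case (C) densities refer to the Lebesgue measure and $\kappa:=1$. We identify a measure with its density when it has one. Products and powers of measures are convolutions, $\delta$ is the unit mass at zero, and $\widehat\mu$ is the Fourier transform. We write $\mu_+$ and $\mu_-$ for the restrictions of $\mu$ to $(0,\infty)$ and $(-\infty,0]$.

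For a complex measure $\mu$ and $L\ge1$ put
$$
\|\mu\|_L:=\int\Big(1+\frac{|u|}L\Big)^m|\mu|(du),\qquad
\tn\mu_L:=\|\mu\|_L+L\operatorname*{ess\,sup}_u\Big(1+\frac{|u|}L\Big)^m|\mu(u)|.
$$
The second norm is infinite if $\mu$ has no density. The measures with $\|\mu\|_1<\infty$ form a Banach algebra $\cM$ under each norm $\|\cdot\|_L$. For $\mu\in\cM$, $\|\mu\|_L$ decreases to the total variation norm $\|\mu\|$ as $L\to\infty$. Norms with indices $L$ and $2L$ are equivalent uniformly in $L$. Furthermore,
\begin{gather}
\tn{\mu\mu'}_L\le\tn\mu_L\|\mu'\|_L,\qquad \tn\mu_N\le\frac NL\tn\mu_L\quad(N\ge L),\label{eq:norms}\\
\int_{|u|<x}\Big(1+\frac{|u|}L\Big)^m|\mu|(du)\le C\tn\mu_L\frac{\min(L,1+x)}L.\label{eq:short}
\end{gather}
From now on $\ell$, $L$ and $N$ denote powers of two. With $\rho_\ell:=\E[|X|^m;\ell<|X|\le2\ell]$ we have, for real $u\ge1$,
\begin{equation}\label{eq:dyadic}
\frac1u+\sum_\ell\rho_\ell\min\Big(1,\frac\ell u\Big)\le C\eps(u).
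\end{equation}

Fix $q\ge1$ with $\tn{F^q}_1<\infty$. In case (L) take $q=1$. In case (C) it suffices that $F^{q-1}$ has a bounded density. Indeed, if $S_q=u$ then some increment has modulus at least $|u|/q$, whence $F^q(u)\le C\pr(|X|\ge|u|/q)$.

\begin{lemma}\label{lem:wiener}
Let $\mu=a\delta+bF+\psi$, where $a,b\in\mathbb C$ and $\psi$ has an integrable density. The spectrum of $\mu$ in the algebra of finite measures is the closure of $\widehat\mu(\R)$. If $\mu\in\cM$ then the same is true in $\cM$.
\end{lemma}
\begin{proof}
In both algebras the measures with a density form an ideal. By Gelfand's theorem \cite{GRS}, the characters of this ideal are the values of the Fourier transform at real points. A character of the whole algebra which is not zero on the ideal is therefore of the same form. A character vanishing on the ideal can exist only in case (C). It annihilates $F^q$, hence $F$, and maps $\mu$ to $a=\lim_{\theta\to\infty}\widehat\mu(\theta)$.
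\end{proof}

For $|z|<1$ define
\begin{equation}\label{eq:U}
U_z^\pm:=\exp\{-(\log(\delta-zF))_\pm\},\qquad\text{so that}\quad U_z^-U_z^+=(\delta-zF)^{-1}.
\end{equation}
The Spitzer--Baxter identities \cite[Section XVIII.3]{Feller} state that
$$
U_z^+=\sum_{n\ge0}z^n\pr(S_n\in\cdot,\tau_0>n),\qquad
U_z^-=\sum_{n\ge0}z^n\pr\Big(S_n\in\cdot,\max_{k\le n}S_k\le0\Big).
$$
For $\mu$ on $(-\infty,0]$, $\mu'$ on $[0,\infty)$ and $x>0$ put
$$
\langle\mu,\mu'\rangle_x(I):=\int_{[0,x)}\mu(-da)\,\mu'(I-x+a).
$$
Let $\mathsf P_n(x,\cdot):=\pr(x+S_n\in\cdot,\tau_x>n)$ and $G_z:=\sum_{n\ge0}z^n\mathsf P_n$. Cutting the path at the last time it attains its minimum and reversing the first piece, we get
\begin{equation}\label{eq:G}
G_z(x,\cdot)=\langle U_z^-,U_z^+\rangle_x\quad(x>0),\qquad G_z(0,\cdot)=U_z^+.
\end{equation}

The set
$$
\cO:=\{z\in\mathbb C:\ z\widehat F(\theta)\notin[1,\infty)\text{ for all }\theta\in\R\}
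$$
is open and star-shaped, and it is invariant under multiplication by $d$-th roots of unity. By Lemma~\ref{lem:wiener}, formulae \eqref{eq:U} and \eqref{eq:G} continue $U_z^\pm$ and $G_z(x,\cdot)$ to analytic $\cM$-valued functions on $\cO$. The kernel
$$
\widetilde G_z:=G_z-\sum_{k<q}z^k\mathsf P_k=z^qG_z\mathsf P_q
$$
has a density. By \eqref{eq:G} and the choice of $q$, locally uniformly in $z\in\cO$,
\begin{equation}\label{eq:far}
|\widetilde G_z(x,y)|=O\big((1+|x-y|)^{-m}\big).
\end{equation}

\begin{lemma}\label{lem:domain}
There is $c>0$ such that $e^\xi\in\cO$ whenever $\xi\ne0$, $\operatorname{Re}\xi\le c$, $|\operatorname{Im}\xi|\le\pi/d$ and $|\arg\xi|\ge\pi/8$.
\end{lemma}
\begin{proof}
Otherwise there are such $\xi_k$ with $\operatorname{Re}\xi_k\to0$, and real $\theta_k$ with $e^{\xi_k}\widehat F(\theta_k)\in[1,\infty)$. In case (L) we take $|\theta_k|\le\pi$. Since $|\widehat F(\theta_k)|\to1$, along a subsequence $\theta_k\to\theta$, where $\widehat F(\theta)$ is a $d$-th root of unity. The restriction on $\operatorname{Im}\xi_k$ forces $\widehat F(\theta)=1$, so $\theta=0$ and $\xi_k\to0$. Then $\xi_k+\log\widehat F(\theta_k)\ge0$. As $-\log\widehat F(\theta)\sim\sigma^2\theta^2/2$ at zero, we get $\arg\xi_k\to0$, a contradiction.
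\end{proof}

\section{Asymptotic expansions for the factors}\label{sec:factors}
We parametrise a neighbourhood of $z=1$ by
$$
z=e^{-\Lambda(w)},\qquad \zeta:=1-z=\sigma^2w^2/2+O(w^4).
$$
Even analytic functions of $w$ are then analytic functions of $\zeta$. Put
$$
\Sigma:=\{w:\ 0<|w|\le w_0,\ |\arg w|\le3\pi/8\},\qquad\alpha_\pm:=w\pm\beta(w),
$$
where the small constant $w_0$ will be decreased finitely many times. For $w\in\Sigma$ we have $\operatorname{Re}\alpha_\pm\ge c|w|$ and, by Lemma~\ref{lem:domain}, $z\in\cO$. Let $L(w)$ be the power of two with $1/4<|\zeta|L(w)^2\le1$. Thus $L(w)\asymp1/|w|$.

We compare $U_z^\pm$ with the following measures:
\begin{align*}
\text{(L)}\qquad&E_w^+:=\sum_{k\ge0}e^{-\alpha_+k}\delta_k,\qquad E_w^-:=e^{-w}\sum_{k\ge0}e^{-\alpha_-k}\delta_{-k},\\
\text{(C)}\qquad&E_w^\pm:=\delta+(1-\alpha_\pm)e^{-\alpha_\pm|u|}\,1\{\pm u>0\}\,du.
\end{align*}
Define
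$$
\chi_w(u):=\frac{e^{-\alpha_+u}}{2\sinh w}\ \text{ in case (L)},\qquad
\chi_w(u):=\frac{1-\alpha_+^2}{2w}e^{-\alpha_+u}\ \text{ in case (C)},
$$
and $\eta_w:=\chi_w+\chi_{-w}$. A direct computation gives $E_w^-E_w^+=\kappa\delta+e_w$, where
\begin{equation}\label{eq:ew}
e_w(u)=\chi_w(u)-\eta_w(u)1\{u<0\}=-\chi_{-w}(u)+\eta_w(u)1\{u\ge0\}.
\end{equation}
The function $\eta_w(u)$ is even in $w$ and has at most a simple pole at zero. Hence it is analytic there, and $\eta_0(u)=-u$.

Our main object is the quotient
$$
R_w:=(\delta-zF)E_w^-E_w^+,\qquad w\in\Sigma.
$$
We approximate it by $R^L_\zeta:=\kappa(\delta-zF)+T^L_\zeta$, where
$$
T^L_\zeta(u):=\begin{cases}
z\,\E[\eta_w(u-X);u<X\le L],&u\ge0,\\
-z\,\E[\eta_w(u-X);-L\le X\le u],&u<0.
\end{cases}
$$
This approximation is analytic in $\zeta$ in a full neighbourhood of zero.

\begin{lemma}\label{lem:trunc}
For all large $L$,
\begin{align}
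\tn{R^{2L}_\zeta-R^L_\zeta}_L&\le C\rho_LL^{2-m}&&\text{if }|\zeta|\le8L^{-2},\label{eq:R1}\\
\tn{R_w-R^L_\zeta}_L&\le C\eps(L)L^{2-m}&&\text{if }w\in\Sigma,\ L=L(w).\label{eq:R2}
\end{align}
\end{lemma}
\begin{proof}
By the maximum principle, $|\eta_w(u)|\le CL$ for $|u|\le2L$ and $|\zeta|\le8L^{-2}$. So the difference in \eqref{eq:R1} is supported by $[-2L,2L]$ and has a density bounded by $CL\,\pr(L<|X|\le2L)\le C\rho_LL^{1-m}$. This proves \eqref{eq:R1}.

By \eqref{eq:ew}, the difference in \eqref{eq:R2} has the density
\begin{equation}\label{eq:diff}
e_w(u)\big(1-z\E[e^{\alpha X};|X|\le L]\big)-z\E[e_w(u-X);|X|>L],
\end{equation}
where $\alpha=\beta+w$ for $u\ge0$ and $\alpha=\beta-w$ for $u<0$. Since $|\alpha|\le C/L$, Taylor's formula and \eqref{eq:dyadic} give
$$
\E[e^{\alpha X};|X|\le L]=\sum_{k=0}^m\frac{\alpha^k\E X^k}{k!}+O(\eps(L)L^{-m})=e^{K(\alpha)}+O(\eps(L)L^{-m}).
$$
By \eqref{eq:roots}, $ze^{K(\alpha)}=1$. Also $\E[(1+|X|/L)^m;|X|>L]\le C\eps(L)L^{-m}$. Finally, $|e_w(u)|\le CLe^{-c|u|/L}$, so that $\tn{e_w}_L\le CL^2$. Inserting these bounds into \eqref{eq:diff} and using \eqref{eq:norms}, we obtain \eqref{eq:R2}.
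\end{proof}

If the spectrum of $R\in\cM$ lies in the open right half-plane, we put $\Phi^\pm(R):=\exp\{-(\log R)_\pm\}$.

\begin{lemma}\label{lem:lip}
There are $L_0$ and sets $\mathcal U_L\subset\cM$, $L\ge L_0$, increasing in $L$, on which $\Phi^\pm$ are defined and satisfy
\begin{equation}\label{eq:lip}
\|\Phi^\pm(R)\|_L\le C,\qquad\tn{\Phi^\pm(R)-\Phi^\pm(R')}_L\le C\tn{R-R'}_L .
\end{equation}
The set $\mathcal U_L$ contains $R^L_\zeta$ for $|\zeta|\le8L^{-2}$, and $R_w$ for $w\in\Sigma$ with $L(w)=L$.
\end{lemma}
\begin{proof}
By \eqref{eq:R1}, $R^L_0$ converges in total variation to
$$
R^\infty=\kappa(\delta-F)+T,\qquad T(u)=\tfrac12(\E|u-X|-|u|).
$$
The second difference, respectively the second derivative, of $T$ is $F-\delta$. Hence $\widehat{R^\infty}(\theta)$ equals $(1-\widehat F(\theta))/(2-2\cos\theta)$ in case (L) and $(1-\widehat F(\theta))(1+\theta^{-2})$ in case (C), with the value $\sigma^2/2$ at zero. Its real part is bounded below by a positive constant. By Lemma~\ref{lem:wiener}, the spectral radius of $\delta-R^\infty/c_0$ is less than one for some large $c_0$. Choose $k_0$ with $\|(\delta-R^\infty/c_0)^{k_0}\|<1/2$, and set
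$$
\mathcal U_L:=\big\{R:\ \|R\|_L\le\|R^\infty\|+1,\ \|(\delta-R/c_0)^{k_0}\|_L\le3/4\big\}.
$$
On $\mathcal U_L$ we have $\|(\delta-R/c_0)^k\|_L\le Ce^{-ck}$ and
$$
\log R=(\log c_0)\delta-\sum_{k\ge1}(\delta-R/c_0)^k/k .
$$
It follows that $\|\log R\|_L\le C$ and that $\log R-\log R'=(R-R')\psi$ with $\|\psi\|_L\le C$. Restriction to a half-line does not increase the norms, and the exponential series factorises in the same way. So \eqref{eq:lip} follows from \eqref{eq:norms}.

Take $L_1$ large, and then $L$ large. The measure $B:=R_0^{L_1}$ then satisfies $\|B\|_L\le\|R^\infty\|+1/2$ and $\|(\delta-B/c_0)^{k_0}\|_L\le1/2$. Hence $\mathcal U_L$ contains a $\|\cdot\|_L$-ball around $B$ whose radius does not depend on $L_1$ or $L$. By Lemma~\ref{lem:trunc}, the distances from $R^L_\zeta$ and $R_w$ to $B$ are at most $C\eps(L_1)+\|R^{L_1}_\zeta-R^{L_1}_0\|_1$. The first term is small for large $L_1$, and the second tends to zero as $L\to\infty$.
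\end{proof}

We decrease $w_0$ so that $L(w)\ge L_0$ on $\Sigma$. Put $\mu_w^\pm:=\Phi^\pm(R_w)$ and $J:=m+q^2$. For $L\ge L_0$ define real measures $\fm_i^{\pm,L}$ and polynomials $\Pi^{\pm,L}_\zeta$ by
$$
\Phi^\pm(R^L_\zeta)=\sum_{i\ge0}\zeta^i\fm_i^{\pm,L},\qquad
\Pi^{\pm,L}_\zeta:=\sum_{i=0}^J\zeta^i\fm_i^{\pm,L}.
$$

\begin{proposition}\label{prop:factors}
For $w\in\Sigma$ we have $U_z^\pm=\mu_w^\pm E_w^\pm$. Moreover, for $i\le J$, $\ell\ge L_0$ and $N\ge L(w)$,
\begin{align}
\tn{\fm_i^{\pm,2\ell}-\fm_i^{\pm,\ell}}_\ell&\le C\rho_\ell\,\ell^{2i+2-m},\label{eq:coef}\\
\tn{\mu_w^\pm-\Pi_\zeta^{\pm,N}}_N&\le C\eps(N)N^{2-m}(1+N|w|)^C.\label{eq:approx}
\end{align}
\end{proposition}
\begin{proof}
Both $U_z^-U_z^+$ and $\mu_w^-E_w^-\mu_w^+E_w^+$ are inverse to $\delta-zF$. The measure $E_w^-$ has an inverse on $(-\infty,0]$, with transform $e^w(1-e^{-\alpha_--\ii\theta})$ or $(\alpha_-+\ii\theta)/(1+\ii\theta)$. Thus
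$$
(U_z^+)^{-1}\mu_w^+E_w^+=U_z^-(\mu_w^-E_w^-)^{-1}.
$$
The right side lives on $(-\infty,0]$. The left side lives on $[0,\infty)$ and has a unit atom at zero. So both equal $\delta$, which is the first claim.

We now omit the signs. By \eqref{eq:R1} and \eqref{eq:lip}, the function $\Delta^\ell_\zeta:=\Phi(R^{2\ell}_\zeta)-\Phi(R^\ell_\zeta)$ is analytic for $|\zeta|\le2\ell^{-2}$ and satisfies $\tn{\Delta_\zeta^\ell}_\ell\le C\rho_\ell\ell^{2-m}$ there. Cauchy's inequalities give \eqref{eq:coef}.

Let $L=L(w)$, and write $\Phi(R^L_\zeta)=\Phi(R^{L_0}_\zeta)+\sum_{L_0\le\ell<L}\Delta^\ell_\zeta$. We estimate the Taylor remainders after the term $\zeta^J$ in the norm $\tn\cdot_L$. By Cauchy's inequalities, \eqref{eq:norms} and \eqref{eq:dyadic}, the functions $\Delta^\ell_\zeta$ contribute at most
$$
C\sum_{\ell<L}\frac L\ell\,\rho_\ell\,\ell^{2-m}\Big(\frac\ell L\Big)^{2J+2}
=CL^{2-m}\sum_{\ell<L}\rho_\ell\Big(\frac\ell L\Big)^{2J+3-m}\le C\eps(L)L^{2-m}.
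$$

For the term $\Phi(R^{L_0}_\zeta)$, write $\equiv$ for equality modulo an analytic function which is bounded in $\tn\cdot_1$ on $|\zeta|\le8L_0^{-2}$. By \eqref{eq:norms}, such functions form an ideal among bounded analytic $\cM$-valued functions. In case (L) this ideal is everything. In case (C) we have $R^{L_0}_\zeta-\delta\equiv-zF$ and $F^q\equiv0$. Separating the first $q$ terms of the Taylor series of the logarithm at $1$, we get
$$
-\log R^{L_0}_\zeta\equiv Y:=\sum_{k=1}^{q-1}z^kF^k/k .
$$
Each coefficient of the polynomial $(Y_\pm)^q$ is dominated by a multiple of some $F^j$ with $j\ge q$. Hence $(Y_\pm)^q\equiv0$ and $\Phi^\pm(R^{L_0}_\zeta)\equiv\sum_{k<q}(Y_\pm)^k/k!$, a polynomial of degree less than $J$. In both cases the Taylor remainder of $\Phi(R_\zeta^{L_0})$ is therefore $O(|\zeta|^{J+1})$ in $\tn\cdot_1$, and $O(L^{-2J-1})$ in $\tn\cdot_L$.

Combining these bounds with \eqref{eq:R2} and \eqref{eq:lip}, we obtain
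$$
\tn{\mu_w-\Pi^L_\zeta}_L\le C\eps(L)L^{2-m}.
$$
By \eqref{eq:coef},
$$
\tn{\Pi_\zeta^N-\Pi_\zeta^L}_N\le C\sum_{L\le\ell<N}\frac N\ell\,\rho_\ell\,\ell^{2-m}\Big(\frac\ell L\Big)^{2J}\le C\Big(\frac NL\Big)^{2J+1}\eps(L)L^{2-m}.
$$
Since $\eps(L)\le(N/L)\eps(N)$ and $N/L\asymp N|w|$, this proves \eqref{eq:approx}.
\end{proof}

We note for later use that, by \eqref{eq:coef} and \eqref{eq:lip},
\begin{equation}\label{eq:crude}
\|\fm_i^{\pm,N}\|_N\le CN^{2i},\qquad\|\mu_w^\pm\|_N+\|\Pi_\zeta^{\pm,N}\|_N\le C(1+N|w|)^{2J}.
\end{equation}

\section{Asymptotic expansion for $p_n(x,y)$}\label{sec:inv}
Let $\cC\subset\Sigma$ be the contour which runs from $w_0e^{-3\pi\ii/8}$ along the ray to the circle $|w|=n^{-1/2}$, follows this circle counterclockwise, and then runs along the ray to $w_0e^{3\pi\ii/8}$. On $\cC$ we have
\begin{equation}\label{eq:decay}
|e^{n\Lambda(w)}|\le Ce^{-cn|w|^2}.
\end{equation}
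Let $N:=\max_{w\in\cC}L(w)$, so that $N\asymp\sqrt n$. We write $\Pi^\pm:=\Pi_\zeta^{\pm,N}$ and
$$
W(u):=(1+|u|/N)^{-m},\qquad\cR:=\eps(N)N^{-m-1}x_ny_nW(x-y).
$$
Thus $\cR$ has the order of the right side of \eqref{eq:main}. We shall often use the inequality $W(u+a)\le W(u)(1+|a|/N)^m$.

For $u,v\ge0$ put
$$
h_w(u,v):=e^{\beta(w)(u-v)}\big(e^{-w|u-v|}-e^{-w(u+v)}\big).
$$
On the diagonal, derivatives of $h_w$ are taken from the side $u<v$. Let $\omega_+(w):=\Lambda'(w)/2w$. Let $\omega_-(w):=w/\sinh w$ in case (L) and $\omega_-:=1$ in case (C). Summing a geometric series, or integrating an exponential, we find that
$$
\langle E_w^-,E_w^+\rangle_u=\kappa\delta_u+g_w(u,\cdot)\quad(u>0),\qquad E_w^+=\delta+g_w(0,\cdot),
$$
where the densities vanish for $v\le0$ and, for $v>0$,
\begin{equation}\label{eq:g}
\begin{aligned}
g_w(u,v)&=\frac{\omega_-(w)}{2w}(1+\kappa\partial_u)(1+\kappa\partial_v)h_w(u,v),\quad u>0,\\
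g_w(0,v)&=\frac1{2w}\partial_u(1+\kappa\partial_v)h_w(0,v).
\end{aligned}
\end{equation}
For instance, in case (C) and for $u<v$ this equals
$$
(1-\alpha_+)e^{-\alpha_+(v-u)}\Big(1+(1-\alpha_-)\frac{1-e^{-2wu}}{2w}\Big).
$$
In both cases, for $w\in\Sigma$ with $L(w)\le N$,
\begin{equation}\label{eq:gbound}
|g_w(u,v)|\le C\min(1+u,1+v,N)\,W(u-v).
\end{equation}

For $x>0$ define
$$
D[\mu,\mu']:=\kappa\langle\mu,\mu'\rangle_x,\qquad
\Gamma[\mu,\mu'](y):=\int_{[0,x)}\int_{[0,y)}g_w(x-a,y-b)\,\mu'(db)\mu(-da).
$$
For $x=0$ set $D[\mu,\mu']:=\mu'$ and $\Gamma[\mu,\mu'](y):=\int_{[0,y)}g_w(0,y-b)\mu'(db)$. By \eqref{eq:G} and Proposition~\ref{prop:factors},
\begin{equation}\label{eq:GDG}
G_z(x,\cdot)=D[\mu_w^-,\mu_w^+]+\Gamma[\mu_w^-,\mu_w^+].
\end{equation}

\begin{lemma}\label{lem:contour}
Uniformly in $x\ge0$ and $y>0$,
$$
p_n(x,y)=\frac1{2\pi\ii}\int_\cC e^{n\Lambda(w)}\Lambda'(w)\,\Gamma[\Pi^-,\Pi^+](y)\,dw+O(\cR).
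$$
\end{lemma}
\begin{proof}
The end points of $z(\cC)$ lie on a circle $|z|=r_0>1$, which does not depend on $n$. Rotate $z(\cC)$ by the $d$-th roots of unity and join the copies by arcs of this circle. By Lemma~\ref{lem:domain}, we obtain a closed curve in $\cO$ which winds once around zero. We apply Cauchy's formula for the $n$-th coefficient of $\widetilde G_z(x,y)$ on this curve. Since $z^{-n}\widetilde G_z(x,y)$ is invariant under the rotations, all copies contribute equally. The arcs are estimated by \eqref{eq:far}. The counterclockwise direction in $z$ is opposite to that of $\cC$, and $dz/z=-\Lambda'dw$. Hence
\begin{equation}\label{eq:cauchy}
p_n(x,y)=\frac1{2\pi\ii}\int_\cC e^{n\Lambda}\Lambda'\,\widetilde G_z(x,y)\,dw+O(e^{-cn}W(x-y)).
\end{equation}

We replace $\mu_w^\pm$ by $\Pi^\pm$ in \eqref{eq:GDG}, one factor at a time. Put $r^\pm:=\mu_w^\pm-\Pi^\pm$. For $x>0$, \eqref{eq:gbound} and \eqref{eq:short} give
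\begin{align*}
|\Gamma[r^-,\mu_w^+](y)|&\le Cy_nW(x-y)\|\mu_w^+\|_N\int_{[0,x)}\Big(1+\frac aN\Big)^m|r^-|(-da)\\
&\le C\frac{x_ny_n}NW(x-y)\|\mu_w^+\|_N\tn{r^-}_N.
\end{align*}
The term $\Gamma[\Pi^-,r^+]$ is estimated symmetrically, also for $x=0$. By \eqref{eq:norms}, the corresponding terms in $D$ have densities which obey the same bounds without the factor $x_ny_n$. In view of \eqref{eq:approx} and \eqref{eq:crude}, the measure $G_z(x,\cdot)-D[\Pi^-,\Pi^+]$ thus has the density
\begin{equation}\label{eq:replace}
\Gamma[\Pi^-,\Pi^+](y)+O\big(N^2(1+N|w|)^C\cR\big).
\end{equation}
By \eqref{eq:decay}, $\int_\cC|e^{n\Lambda}\Lambda'|(1+N|w|)^C|dw|=O(N^{-2})$. So the error in \eqref{eq:replace} contributes $O(\cR)$ to \eqref{eq:cauchy}.

It remains to consider
$$
V_z:=G_z(x,\cdot)-D[\Pi^-,\Pi^+]-\widetilde G_z(x,\cdot)=\sum_{k<q}z^k\mathsf P_k(x,\cdot)-D[\Pi^-,\Pi^+],
$$
which is a polynomial in $z$ of degree at most $2J$. By \eqref{eq:far}, \eqref{eq:gbound} and \eqref{eq:replace}, at $2J+1$ fixed points of $z(\Sigma)$ it has a density of order $O(N^CW(x-y))$. By interpolation, so do its coefficients. For $k\le2J<n$ the function $z^{k-n-1}$ has a primitive, so its integral over $z(\cC)$ is $O(r_0^{-n})$. Hence $V_z$ contributes $O(e^{-cn}W(x-y))$.
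\end{proof}

Put $M:=4J+m$.

\begin{lemma}\label{lem:gauss}
For fixed $j,k\ge0$, uniformly in $u,v\ge0$,
$$
\frac1{2\pi\ii}\int_\cC e^{n\Lambda(w)}\partial_u^j\partial_v^kh_w(u,v)\,dw
=\sum_{\nu=0}^M\partial_u^j\partial_v^kH_{n,\nu}(u,v)+O\big(N^{-M-2}W(u-v)\big).
$$
\end{lemma}
\begin{proof}
Let $\Xi(s)$ be the function \eqref{eq:gen} with $u-v$ in place of $u$. The integrand equals $\Psi(1)$, where
$$
\Psi(s):=\partial_u^j\partial_v^k\Big[\Xi(s)e^{n\sigma^2w^2/2}\big(e^{-w|u-v|}-e^{-w(u+v)}\big)\Big].
$$
If $|sw|\le w_1$, the exponent in $\Xi(s)$ has modulus at most $Cw_1^2n|w|^2+Cw_1|w||u-v|$. For a small constant $w_1$ this gives
$$
|\Psi(s)|\le Ce^{-cn|w|^2-c|w||u-v|},\qquad w\in\cC,\ |s|\le w_1/|w|.
$$
We may assume that $w_0\le w_1/2$. By Cauchy's inequalities, the terms of the Taylor series of $\Psi$ with $\nu>M$ contribute at most $C|w|^{M+1}e^{-cn|w|^2-c|w||u-v|}$ to $\Psi(1)$. The integral of this bound over $\cC$ is $O(N^{-M-2}W(u-v))$.

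In the terms with $\nu\le M$ we extend both rays of $\cC$ to infinity, at the cost of $O(e^{-cn-c|u-v|})$. The extended contour $\cC'$ can be deformed into the imaginary axis, so that
$$
\frac1{2\pi\ii}\int_{\cC'}w^{2i}e^{n\sigma^2w^2/2-wr}dw=\varphi_n^{(2i)}(r),\qquad r\in\R.
$$
Since $\varphi_n^{(2i)}$ is even, the term with $s^\nu$ yields $\partial_u^j\partial_v^kH_{n,\nu}(u,v)$ on both sides of the diagonal.
\end{proof}

We next turn functions of $w$ into differential operators. The map $w\mapsto\beta(w)+w$ is invertible near zero. So for every even analytic $\psi$ there is an analytic $\psi^\circ$ with $\psi^\circ(\beta(w)\pm w)=\psi(w)$ for both signs. Let $\Omega_i^\pm(\alpha)$ be the Taylor polynomial of degree $M$ of
$$
(1+\kappa\alpha)\,(\omega_\pm\zeta^i)^\circ(\mp\alpha).
$$
It is divisible by $\alpha^{2i}$. For smooth $f$ and $x>0$ define
$$
\mathcal T^\pm f(x):=\sum_{i=0}^J\int_{[0,x)}\big(\Omega_i^\pm(\partial)f\big)(x-a)\,\fm_i^{\pm,N}(\pm da),
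$$
and put $\mathcal T^\pm f(0):=f'(0)$. A subscript will show the variable on which an operator acts.

\begin{proposition}\label{prop:T}
Uniformly in $x\ge0$ and $y>0$,
$$
p_n(x,y)=\sum_{\nu=0}^M\mathcal T_x^-\mathcal T_y^+H_{n,\nu}(x,y)+O(\cR).
$$
\end{proposition}
\begin{proof}
On each side of the diagonal $h_w$ is a difference of two exponentials, both of order $O(e^{-c|w||u-v|})$. On each of them $\partial_u$ and $-\partial_v$ act as multiplication by $\beta+w$ or $\beta-w$. Hence \eqref{eq:g} implies that, for $u>0$,
$$
\Lambda'(w)\zeta^{i+i'}g_w(u,v)=\Omega_i^-(\partial_u)\Omega_{i'}^+(\partial_v)h_w(u,v)+O\big(|w|^{M+1}e^{-c|w||u-v|}\big).
$$
For $u=0$ the same holds with $i=0$ and with $\partial_u$ in place of $\Omega_0^-(\partial_u)$. We insert this into Lemma~\ref{lem:contour} and apply \eqref{eq:decay} and Lemma~\ref{lem:gauss}. The errors $O(N^{-M-2}W(u-v))$ are then integrated against $|\fm_i^{-,N}|$ and $|\fm_{i'}^{+,N}|$. By \eqref{eq:crude}, they add up to $O(N^{4J-M-2}W(x-y))$. This is $O(\cR)$, because $\eps(N)\ge c/N$.
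\end{proof}

\section{Simplification of the expansion: proof of Theorem~\ref{thm:main}}\label{sec:simpl}
For $y\ge0$ let $\mathcal F_y$ be the set of smooth functions on $[0,\infty)$ with $f(0)=0$ and $|f^{(k)}(u)|\le N^{-k}W(u-y)$ for $0\le k\le M$. For a linear operator $\mathcal S$ put
$$
|\mathcal S|_x:=\sup\big\{|\mathcal Sf(x)|/W(x-y):\ y\ge0,\ f\in\mathcal F_y\big\}.
$$
Using $f(0)=0$ in the case $j=0$, we see that
\begin{equation}\label{eq:deriv}
|\partial^j|_x\le Cx_n^{1-j}/N,\qquad0\le j<m.
\end{equation}

\begin{lemma}\label{lem:taylor}
There are functions $A_j^\pm$ and numbers $a_j^\pm$, $0\le j<m$, independent of $n$, with $a^\pm_{m-1}=0$ and
\begin{equation}\label{eq:Alim}
|A_j^\pm(x)-a_j^\pm|\le C\eps(1+x)(1+x)^{j+2-m},
\end{equation}
such that the operators $\cA^\pm f(x):=\sum_{j<m}A_j^\pm(x\wedge\sqrt n)f^{(j)}(x)$ satisfy
\begin{equation}\label{eq:TA}
|\mathcal T^\pm-\cA^\pm|_x\le C\eps(N)N^{1-m}x_n.
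\end{equation}
\end{lemma}
\begin{proof}
At zero we set $A_1^\pm(0):=1$ and $A_j^\pm(0):=0$ for $j\ne1$. Now let $x>0$. We omit the signs and reflect the measures $\fm_i^{-,L}$ onto $[0,\infty)$. By \eqref{eq:coef} and \eqref{eq:short}, for $0\le k\le m$ and $x\le\infty$,
\begin{equation}\label{eq:mom1}
\int_{[0,x)}a^k|\fm_i^{2\ell}-\fm_i^\ell|(da)\le C\rho_\ell\,\ell^{2i+k+1-m}\min(\ell,1+x).
\end{equation}
We sum over $\ell<L$ and use \eqref{eq:dyadic} and $\fm_i^{L_0}\in\cM$. For every fixed $p\ge\max(m,2i+k)$ this gives
\begin{equation}\label{eq:mom2}
\int_{[0,x)}a^k|\fm_i^L|(da)\le C\eps(L)L^{p+1-m}\min(L,1+x).
\end{equation}

Let $A_j^L(x)$ be the coefficient of $\alpha^j$ in $\sum_{i\le J}\Omega_i(\alpha)\int_{[0,x)}e^{-\alpha a}\fm_i^L(da)$. It is a fixed linear combination of the integrals $\int_{[0,x)}a^k\fm_i^L(da)$ with $2i+k\le j$, and so it is also defined for $x=\infty$. By \eqref{eq:mom1}, the limit $A_j(x):=\lim_LA_j^L(x)$ exists in the ranges below, and
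\begin{equation}\label{eq:AL}
|A_j(x)-A_j^L(x)|\le
\begin{cases}
C\eps(L)L^{j+1-m}(1+x),&j\le m-1,\ x<\infty,\\
C\eps(L)L^{j+2-m},&j\le m-2,\ x\le\infty.
\end{cases}
\end{equation}
For $a\ge cL$ we have $a^k\le CL^{k-m}a^m$. So \eqref{eq:mom2} with $k=m$ and $p=2i+m$ yields
\begin{equation}\label{eq:Atail}
|A_j^L(x')-A_j^L(x)|\le C\eps(L)L^{j+2-m},\qquad cL\le x\le x'\le\infty.
\end{equation}

For $j\le m-2$ put $a_j:=A_j(\infty)$. Then \eqref{eq:Alim} follows from \eqref{eq:AL} and \eqref{eq:Atail} with $L\asymp x$ if $x\ge L_0$, and from the boundedness of $A_j$ otherwise. For $j=m-1$, \eqref{eq:mom1} and \eqref{eq:dyadic} give
$$
|A_{m-1}(x)|\le C+C\sum_\ell\rho_\ell\min(\ell,1+x)\le C(1+x)\eps(1+x).
$$

Now let $f\in\mathcal F_y$, and consider a monomial $\alpha^k$ of $\Omega_i$, so that $2i\le k\le M$. For $0\le a<x$,
$$
\bigg|f^{(k)}(x-a)-\sum_{j=k}^{m-1}\frac{(-a)^{j-k}}{(j-k)!}f^{(j)}(x)\bigg|
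\le CW(x-y)\left(\frac{a^{(m-k)^+}}{N^{\max(m,k)}}+\frac{a^m}{N^{m+k}}\right).
$$
For $a\le N$ this is Taylor's formula, and for $a>N$ one bounds each term on the left separately. We integrate against $|\fm_i^N|$ and apply \eqref{eq:mom2} with $p=\max(m,k)$ and with $p=m+k$. This gives
$$
\Big|\mathcal Tf(x)-\sum_{j<m}A_j^N(x)f^{(j)}(x)\Big|\le C\eps(N)N^{1-m}x_nW(x-y).
$$
Finally, $|A_j^N(x)-A_j(x\wedge\sqrt n)|\le C\eps(N)N^{j+1-m}x_n$ by \eqref{eq:AL} and \eqref{eq:Atail}. This proves \eqref{eq:TA}.
\end{proof}

We also need some properties of $H_{n,\nu}$. By \eqref{eq:gen}, $c_{\nu,i}(n,u)$ consists of monomials $n^au^b$ with $2i=\nu+2a+b$ and $2a+b\le\nu$. Consequently,
\begin{equation}\label{eq:scaling}
\begin{gathered}
H_{n,\nu}(x,y)=n^{-(1+\nu)/2}H_{1,\nu}(x/\sqrt n,y/\sqrt n),\\
H_{1,\nu}(-x,-y)=(-1)^\nu H_{1,\nu}(x,y).
\end{gathered}
\end{equation}
The function $H_{1,\nu}$ is a combination of $\varphi_1(x-y)$ and $\varphi_1(x+y)$ with polynomial coefficients of degree at most $3\nu$, and it vanishes on both axes. In particular,
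\begin{equation}\label{eq:Hbound}
|\partial_x^j\partial_y^kH_{n,\nu}(x,y)|\le CN^{-1-\nu-j-k}W(x-y),\qquad x,y\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $A_j:=A_j^-$, $B_j:=A_j^+$, $a_j:=a_j^-$ and $b_j:=a_j^+$. Then \eqref{eq:limits} follows from \eqref{eq:Alim}.

Let $\mathcal S,\mathcal S'$ be linear combinations of the operators $\mathcal T^\pm$, $\cA^\pm$, $\partial^j$. By \eqref{eq:Hbound}, $cN^{1+\nu+j}\partial_u^jH_{n,\nu}(u,\cdot)\in\mathcal F_u$ for $j\le M$. Since $\mathcal S'_y$ commutes with $\partial_u$, the function $u\mapsto\mathcal S'_yH_{n,\nu}(u,y)$ is $CN^{-1-\nu}|\mathcal S'|_y$ times a member of $\mathcal F_y$. Hence
\begin{equation}\label{eq:product}
|\mathcal S_x\mathcal S'_yH_{n,\nu}(x,y)|\le C|\mathcal S|_x|\mathcal S'|_yN^{-1-\nu}W(x-y).
\end{equation}
By \eqref{eq:Alim}, $|A_j^\pm(x)|\le C(1+x)^j$. So \eqref{eq:deriv} and \eqref{eq:TA} give $|\cA^\pm|_x+|\mathcal T^\pm|_x\le Cx_n/N$. By \eqref{eq:product} and \eqref{eq:TA}, we may replace $\mathcal T^\pm$ by $\cA^\pm$ in Proposition~\ref{prop:T} at the cost of $O(\cR)$. The terms with $\nu\ge m-1$ are $O(x_ny_nN^{-m-2}W(x-y))=O(\cR)$. What is left is \eqref{eq:main}.
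\end{proof}

\section{Polynomial expansions: proofs of Theorem~\ref{thm:zero} and of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:zones}]
(1) By \eqref{eq:scaling}, $H_{n,\nu}$ is an everywhere convergent series in the monomials $x^ay^bn^{-(1+\nu+a+b)/2}$, where $a,b\ge1$ and $\nu+a+b$ is even. For $x,y\le\sqrt n$ the function $\cA_x^-\cA_y^+x^ay^b$ does not depend on $n$ and is bounded by $C(ab)^m(1+x)^a(1+y)^b$. The monomials with $\nu+a+b=2j\le m$ give $U_j(x,y)n^{-j-1/2}$. The others have $\nu+a+b-2\ge2\lfloor m/2\rfloor$, and their sum is bounded by the second part of the stated remainder.

(2) Put $\cA_\infty^\pm:=\sum_ja_j^\pm\partial^j$. By \eqref{eq:Alim} and \eqref{eq:deriv},
\begin{equation}\label{eq:Ainf}
|\cA_\infty^\pm|_x\le Cx_n/N,\qquad|\cA^\pm-\cA_\infty^\pm|_x\le C\eps(x_n)x_n^{3-m}/N.
\end{equation}
By \eqref{eq:product}, replacing $\cA^+$ by $\cA_\infty^+$ in \eqref{eq:main} costs $O(x_n\eps(y_n)y_n^{3-m}N^{-3}W(x-y))$. This bound also absorbs $\cR$. For $x\le\sqrt n$ we have $W(x-y)\asymp(1+t)^{-m}$. Taylor's formula in $x$ now produces the terms
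$$
A_j(x)\,b_k\,\frac{x^i}{i!}\,\partial_x^{i+j}\partial_y^kH_{n,\nu}(0,y).
$$
Such a term vanishes unless $i+j\ge1$. With $\nu':=1+\nu+i+j+k$, it equals $n^{-\nu'/2}e^{-t^2/2}$ times a polynomial in $t$ of degree at most $3\nu+i+j+k\le3\nu'-5$. We keep the terms with $\nu'\le m$. By \eqref{eq:Hbound}, the rest is $O(N^{-1}(x_n/N)^m(1+t)^{-m})$.

(3) By \eqref{eq:Ainf} and \eqref{eq:product}, both $\cA^\pm$ may be replaced by $\cA^\pm_\infty$ within the stated error. Each $\partial_x^j\partial_y^kH_{n,\nu}$ has the required form, with the factor $n^{-(1+\nu+j+k)/2}$. If $\nu+j+k\ge m-1$ then, by \eqref{eq:deriv} and \eqref{eq:product}, it is $O(x_ny_nN^{-3}(x_n\wedge y_n)^{1-m}W(x-y))$. By \eqref{eq:dyadic}, this is absorbed by the remainder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Take $x=0$ in part (2). Since $y_n\le2\sqrt n$ and $\eps(y_n)\ge c/y_n$, we have $n^{-(m+1)/2}\le C\eps(y_n)y_n^{3-m}n^{-3/2}$.
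\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:P23}]
By \eqref{eq:coef}, $\fm_0^{+,L}$ converges in total variation to a measure $\fm$, and $L^{-2i}\|\fm_i^{+,L}\|\le C\eps(L)$ for $1\le i\le J$. So \eqref{eq:approx} with $N=L(w)$ shows that $\mu_w^+\to\fm$ as $w\downarrow0$. At the same time $U_z^+[0,y)$ increases to $V(y)$, the mass of $[0,y)$ under the renewal measure of $Z$. Letting $w\downarrow0$ in $U_z^+=\mu_w^+E_w^+$, we get $V(y)=\int_{[0,y)}(\kappa+y-b)\fm(db)$ for $y>0$, with $y$ an integer in case (L). Since $\Omega_0^+(\alpha)=\frac{\sigma^2}2(1+\kappa\alpha)+O(\alpha^2)$, this means that
$$
yB_0(y)+B_1(y)=\frac{\sigma^2}2V(y).
$$
By the renewal theorem \cite[Chapter XI]{Feller}, $V(y)\sim y/\E Z$. If $m\ge3$ then $\E Z^2<\infty$ and $V(y)=(y+\varrho)/\E Z+o(1)$. Comparing this with \eqref{eq:limits}, we obtain $b_0=\sigma^2/2\E Z$ and, for $m\ge3$, $b_1=\varrho b_0$.

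For $m\ge3$ we have $\beta(w)=-\gamma_3w^2/6\sigma^2+O(w^4)$, so that $c_{1,1}(n,u)=-\gamma_3u/6\sigma^2$. By the proof of part (2),
\begin{align*}
n^{-1}P_2(t)e^{-t^2/2}&=b_0\partial_xH_{n,0}(0,y)=-2b_0\varphi_n'(y),\\
n^{-3/2}P_3(t)e^{-t^2/2}&=b_0\partial_xH_{n,1}(0,y)+b_1\partial_x\partial_yH_{n,0}(0,y)\\
&=-\frac{b_0\gamma_3}{3\sigma^2}\,y\varphi_n'''(y)-2b_1\varphi_n''(y).
\end{align*}
Computing the derivatives and using $\gamma_3=\E X_1^3$ gives the stated formulae.
\end{proof}

\section{Optimality of the remainder: proof of Proposition~\ref{prop:opt}}\label{sec:opt}
Choose $n(k)$ so that $\sum_kv_{n(k)}^{1/2}<1/2$ and the integers $u_k:=\lceil\sqrt{n(k)}\log n(k)\rceil$ are distinct and greater than one. Put $\pr(X=\pm u_k):=v_{n(k)}^{1/2}u_k^{-m-\gamma}$, and spread the remaining mass evenly over $\{-1,0,1\}$. Then $\E X=0$, $d=1$ and $\E|X|^{m+\gamma}<\infty$.

Write $n=n(k)$ and $u=u_k$, and let $h$ be a large constant. For $1\le j\le n$ consider the event
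$$
\big\{S_1,\ldots,S_{j-1}\in(0,h\sqrt n]\big\}\cap\{X_j=u\}\cap\Big\{\max_{j\le i\le n}|S_i-S_j|\le h\sqrt n\Big\}.
$$
Once $u>h\sqrt n$, these events are disjoint, and each of them implies $\tau_0>n$ and $|S_n-u|\le2h\sqrt n$.

For a centred walk with finite variance, $\pr(\tau_0>n)\ge cn^{-1/2}$ and $\E|S_{\tau_0}|<\infty$, see \cite[Sections XII.7 and XVIII.5]{Feller}. By Doob's inequality for the martingale $S_{i\wedge\tau_0}$, the first of the three sets above has probability at least
$$
\pr(\tau_0>n)-\frac{\E|S_{\tau_0}|}{h\sqrt n}\ge\frac c{2\sqrt n}
$$
if $h$ is large. By Kolmogorov's inequality, the third has probability at least $1/2$. The three sets are independent, so summation over $j$ gives
$$
\pr(|S_n-u|\le2h\sqrt n,\tau_0>n)\ge\frac c4\sqrt n\,\pr(X=u).
$$
Hence there is an integer $y(k)$ with $|y(k)-u_k|\le2h\sqrt n$ and
$$
p_n(0,y(k))\ge c'\,v_n^{1/2}u_k^{-m-\gamma},
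$$
where $c'>0$ does not depend on $k$. Since $y(k)\sim u_k$ and $v_n\to0$, the proposition follows.\qed

\end{document}
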